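# The compactness criterion for the relativistic mean-field model of the nucleus beyond weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the static relativistic mean-field energy of $A$ nucleons, minimized over states orthogonal to their own Dirac sea. Rota Nodari proved that, for sufficiently small coupling constants, the compactness of minimizing sequences is equivalent to a strict subadditivity condition. We remove the smallness assumption for almost every value of the parameters: minimizing sequences are relatively compact up to translations if and only if they are bounded and the condition holds locally uniformly. Boundedness is automatic for every scalar coupling, provided that the vector couplings are small enough. If the squares of all the couplings are at most a universal constant times $A^{-2/3}$, the criterion holds in its original form, with no exceptional parameters, and minimizers solve the mean-field equations. The exponent $2/3$ is optimal, because the energy can be unbounded from below above this scale.

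## 1. Introduction

In this paper we extend to large coupling constants the compactness criterion obtained by Rota Nodari [15] for the relativistic mean-field model of the atomic nucleus.

The model describes $Z$ protons and $N$ neutrons, with $A=Z+N$. They are Dirac particles of mass $m_b$, interacting through the classical fields of the $\sigma$, $\omega$ and $\rho$ mesons and of the photon. As in [15], the fields are static and the $\sigma$ meson has no self-coupling.

A *state* is a family $\Psi=(\psi_1,\dots,\psi_A)$ in $H^{1/2}(\mathbb R^3,\mathbb C^4\oplus\mathbb C^4)$. Its first $Z$ members take values in the first summand and the others in the second. We denote by $\mathcal X$ the space of states and by $G(\Psi)$ the Gram matrix of $\Psi$ in $L^2$, which is block diagonal. We write $|\Psi|^2=\sum_j|\psi_j|^2$ and $\langle\Phi,\Psi\rangle=\sum_j\langle\phi_j,\psi_j\rangle_{L^2}$, and $\|\cdot\|_q$ is the $L^q$ norm. The free Dirac operator is $H_0=-i\boldsymbol\alpha\cdot\nabla+\beta m_b$, and $\tau_0$ equals $1$ on the first summand and $-1$ on the second.

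The four fields are labelled by $a\in\{\sigma,\omega,\rho,c\}$. Their coupling constants are $g_a\ge0$, with $g_c=e$. Their masses are $m_\sigma,m_\omega,m_\rho>0$ and $m_c=0$. We set
$$\Gamma_\sigma=\beta,\quad \Gamma_\omega=1,\quad \Gamma_\rho=\tau_0,\quad \Gamma_c=\tfrac12(1+\tau_0),\qquad Y_a(x)=\frac{e^{-m_a|x|}}{4\pi|x|},$$
with $s_\sigma=-1$ and $s_a=1$ for $a\neq\sigma$. The densities are
$$n_a(\Phi,\Psi)=\operatorname{Re}\sum_j\phi_j^*\Gamma_a\psi_j,\qquad n(\Psi)=\big(n_a(\Psi,\Psi)\big)_a\in\mathcal Y:=L^{6/5}(\mathbb R^3,\mathbb R^4).$$
For $\nu\in\mathcal Y$ let
$$W[\nu]=\sum_a s_ag_a^2\,\Gamma_a\,(Y_a\star\nu_a),\qquad H[\nu]=H_0+W[\nu].$$
We abbreviate $W_\Psi=W[n(\Psi)]$ and $H_\Psi=H[n(\Psi)]$. The relativistic mean-field equations are
$$H_\Psi\psi_j=\varepsilon_j\psi_j,\qquad \varepsilon_j>0,\qquad G(\Psi)=1,\tag{1.1}$$
and the associated energy is
$$\mathcal E(\Psi)=\langle\Psi,H_0\Psi\rangle+\tfrac12\langle\Psi,W_\Psi\Psi\rangle .$$

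This functional is strongly indefinite. Following an idea of Esteban and Séré [7], one restricts it to the *admissible* states, defined by $\Lambda^-_\Psi\Psi=0$, where $\Lambda^-_\Psi=\chi_{(-\infty,0)}(H_\Psi)$. For $\lambda\in[0,1]^A$ one defines
$$I(\lambda)=\inf\{\mathcal E(\Psi):\ \Psi\text{ admissible},\ G(\Psi)=\operatorname{diag}\lambda\},\qquad I=I(1,\dots,1).\tag{1.2}$$
Minimizing sequences and minimizers always refer to $I$.

The main theorem of [15] assumes that $g_\sigma,g_\omega,g_\rho,e$ are sufficiently small. It states that all minimizing sequences are relatively compact in $\mathcal X$ up to translations if and only if
$$I<I(\lambda)+I(1-\lambda)\qquad\text{whenever }0<\textstyle\sum_j\lambda_j<A.\tag{1.3}$$
It is also shown there that minimizers then solve (1.1). The preliminary estimates of [15] require $(g_\sigma^2+g_\omega^2+g_\rho^2)A+e^2Z<2\pi$, and the implicit function theorem imposes a further, unquantified restriction.

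Our main result contains no smallness assumption.

**Theorem 1.1.** *Fix $Z$, $N$, the meson masses, and the ratios $g_\rho/g_\omega$ and $e/g_\omega$. For Lebesgue-almost every $(g_\sigma,g_\omega,m_b)\in(0,\infty)^3$, the following properties are equivalent.*

*(a) Every minimizing sequence is relatively compact in $\mathcal X$ up to translations.*

*(b) Every minimizing sequence is bounded in $\mathcal X$ and, for every $\delta\in(0,A/2]$,*
$$I<\inf\Big\{I(\lambda)+I(1-\lambda):\ \delta\le\textstyle\sum_j\lambda_j\le A-\delta\Big\}.\tag{1.4}$$

*When they hold, $I$ is attained.*

Condition (1.4) is the locally uniform version of (1.3). The two are equivalent whenever $I(\lambda)$ is lower semicontinuous.

The next theorem shows that boundedness is automatic in a region containing all values of $g_\sigma$, and that it does fail elsewhere. Put
$$g_v^2=g_\omega^2+g_\rho^2+e^2,\qquad g^2=g_\sigma^2+g_v^2 .$$

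**Theorem 1.2.** *There are universal constants $c_1,C_1>0$ such that the following holds for all $Z$, $N$ and all masses.*

*(i) If $(1+g_\sigma^2)\,g_v^2A^{2/3}\le c_1$, every admissible state with $G(\Psi)\le1$ satisfies*
$$\langle\Psi,\sqrt{-\Delta}\,\Psi\rangle\le C_1(1+g_\sigma^2)\,\mathcal E(\Psi).$$
*In particular, minimizing sequences are bounded.*

*(ii) If $g_\omega^2A^{2/3}\ge C_1$, $g_\sigma\le g_\omega$, $e\le g_\omega$ and $g_\rho\le g_\omega/2$, then $I=-\infty$.*

Finally, we obtain both theorems of [15], as stated there, in a range whose dependence on $A$ is optimal by Theorem 1.2(ii).

**Theorem 1.3.** *There is a universal constant $\kappa_0>0$ such that the following holds for all $Z$, $N$ and all masses, provided that $g^2A^{2/3}\le\kappa_0$.*

*(i) Every minimizing sequence is relatively compact up to translations if and only if (1.3) holds.*

*(ii) After a unitary change of the proton orbitals and of the neutron orbitals, every minimizer solves (1.1), with $m_b/2\le\varepsilon_j\le m_b$.*

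The ideal statement would be the criterion (1.3) for all couplings for which minimizing sequences are bounded, and we fall short of it. Outside the range of Theorem 1.3, we do not know whether the exceptional set is empty, whether (1.4) can be replaced by (1.3), or whether minimizers solve (1.1). We do not determine the best constants in Theorems 1.2 and 1.3. As in [15], we do not decide for which nuclei the subadditivity condition holds.

The difficulty is to combine distant admissible states into one exactly admissible state. In [15] this is done by perturbation from $g=0$. For large couplings the linearized constraint need not be surjective, and $H_\Psi$ may have a kernel. (For purely scalar potentials, see [8] for a discussion of zero modes.) We show that these degeneracies can be removed by a second-order perturbation made of rapidly oscillating wave packets, together with a small change of the parameters. The abstract mechanism is the second-order open mapping theory of Agrachev and Sarychev [1, 2]; see also Arutyunov [3]. One step resembles Struwe's monotonicity trick [18].

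Theorem 1.3 uses the iteration of spectral projectors introduced by Séré [17] for the Dirac–Fock model. Our lower bounds combine the Birman–Koplienko–Solomyak and Lieb–Thirring inequalities, following Lieb, Siedentop and Solovej [13]. These authors also found an instability at the scale $N^{-2/3}$ in a different setting, that of the free projector in a magnetic field. Other existence results concern a nonrelativistic limit of the model [6], a single Dirac particle with Yukawa coupling [4], and purely scalar bag models [11]. We know of no earlier enlargement of the range of the criterion of [15].

Section 2 collects properties of the potential and proves Theorem 1.2(i). Sections 3, 4 and 5 contain the proofs of Theorems 1.1, 1.3 and 1.2(ii). The main technical lemma is proved in the appendix.

## 2. Properties of the potential $W_\Psi$

Let $|p|=\sqrt{-\Delta}$, and put
$$\mathcal F(\Psi)=\mathcal E(\Psi)-m_b\|\Psi\|_2^2,\qquad D(\nu)=\sum_as_ag_a^2\int\nu_a\,(Y_a\star\nu_a).$$
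Since $D$ is quadratic,
$$\mathcal F(\Phi)-\mathcal F(\Psi)=\langle\Phi,(H_\Psi-m_b)\Phi\rangle-\langle\Psi,(H_\Psi-m_b)\Psi\rangle+\tfrac12D\big(n(\Phi)-n(\Psi)\big).\tag{2.1}$$
Sobolev's inequality gives, with universal constants,
$$\|W[\nu]\|_6\le Cg^2\|\nu\|_{\dot H^{-1}}\le Cg^2\|\nu\|_{6/5},\qquad |D(\nu)|\le Cg^2\|\nu\|_{6/5}^2 .\tag{2.2}$$
We also have $|W_\Psi|\le g^2w_\Psi$, where $w_\Psi=Y_c\star|\Psi|^2$. By Kato's inequality, $\|w_\Psi\|_\infty\le C\|\Psi\|_{\mathcal X}^2$.

We use the following forms of the Lieb–Thirring and Daubechies inequalities [5, 12]. For $G(\Psi)\le1$ and $U\ge0$,
$$\int|\Psi|^{8/3}\le C\langle\Psi,|p|\Psi\rangle,\qquad\int|\Psi|^{10/3}\le C\|\nabla\Psi\|_2^2,\qquad\operatorname{tr}(p^2-U)_-^{1/2}\le C\int U^2.\tag{2.3}$$

**Lemma 2.1.** *Let $G(\Psi)\le1$. With universal constants,*
$$\|\Psi\|_{12/5}^4\le CA^{2/3}\langle\Psi,|p|\Psi\rangle,\qquad\int w_\Psi^4\le CA^{8/3}\langle\Psi,|p|\Psi\rangle.$$
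*If moreover $\|\nabla\Psi\|_2\le8\sqrt A$, then $\|\Psi\|_3^2+\|w_\Psi\|_\infty\le CA^{2/3}$.*

*Proof.* Let $\varrho=|\Psi|^2$. The Hölder and Hardy–Littlewood–Sobolev inequalities give
$$\|\varrho\|_{6/5}\le A^{1/3}\|\varrho\|_{4/3}^{2/3},\qquad \|w_\Psi\|_4\le C\|\varrho\|_{12/11}\le CA^{2/3}\|\varrho\|_{4/3}^{1/3}.$$
Next, $\|\varrho\|_{3/2}+\|w_\Psi\|_\infty\le CA^{1/6}\|\varrho\|_{5/3}^{5/6}$. For the second term, split the kernel at a radius $R$ and optimize in $R$. Now apply (2.3). ∎

For a Hermitian matrix potential $W\in L^6$ we have $\|W\phi\|_2\le\frac12\|\nabla\phi\|_2+C\|W\|_6^2\|\phi\|_2$. Hence $H_0+W$ is self-adjoint on $H^1$, and its graph norm is equivalent to the $H^1$ norm, uniformly for bounded $\|W\|_6$. Its essential spectrum is that of $H_0$.

**Lemma 2.2.** *Let $\nu^k\rightharpoonup\nu$ weakly in $\mathcal Y$, let $\Phi^k\to\Phi$ in $\mathcal X$, and let $f$ be bounded and continuous. Then $f(H[\nu^k])\Phi^k\to f(H[\nu])\Phi$ in $\mathcal X$. Moreover, a weak limit in $\mathcal X$ of admissible states is admissible. Both assertions remain true if $m_b$ and the couplings vary along convergent sequences.*

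*Proof.* For $\phi\in C_c^\infty$ we have $(H[\nu^k]-H[\nu])\phi\to0$ in $H^{-1}$. The resolvents of $H[\nu^k]$ at a nonreal point are uniformly bounded from $H^{-1}$ to $L^2$. So they converge strongly, and $f(H[\nu^k])$ converges strongly on $L^2$. These operators are uniformly bounded on $H^1$. Interpolation and density give the first assertion.

If $\Psi^k\rightharpoonup\Psi$, then $n(\Psi^k)\rightharpoonup n(\Psi)$. Take $f$ positive on $(-\infty,0)$ and zero elsewhere, and pass to the limit in $\langle\Psi^k,f(H_{\Psi^k})\Phi\rangle=0$. ∎

We need two formulas for spectral projectors. Let $H=H[\nu]$, let $c\in\mathbb R\setminus\sigma(H)$, and put $R(\eta)=(H-c-i\eta)^{-1}$. Then
$$\|R(\eta)\|_{H^s\to H^{s'}}\le C(1+|\eta|)^{s'-s-1}\qquad(0\le s\le s'\le1).\tag{2.4}$$
A potential $B\in L^6+L^\infty$ maps $H^{1/2}$ to $L^2$. Cauchy's formula and the Neumann series therefore show that $B\mapsto\chi_{(c,\infty)}(H+B)$ is smooth near $B=0$, with values in the bounded operators on $H^{1/2}$. Its differential is
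$$\Pi'[B]=-\frac1{2\pi}\int_{\mathbb R}R(\eta)BR(\eta)\,d\eta .\tag{2.5}$$
By Lemma 2.2, the map $\nu\mapsto\chi_{(c,\infty)}(H[\nu])\Phi$ is locally compact from $\mathcal Y$ to $\mathcal X$. Hence its differential is a compact operator.

Next, let $H_1,H_2$ be two such operators with bounded potentials. Assume that $0\notin\sigma(H_2)$ and $\chi_{(-\infty,0)}(H_1)\Phi=0$, and let $\Lambda_2^-=\chi_{(-\infty,0)}(H_2)$. Differentiating $e^{sH_2}\Lambda_2^-e^{-sH_1}\Phi$ gives
$$\Lambda_2^-\Phi=\int_0^\infty e^{sH_2}\Lambda_2^-(H_1-H_2)e^{-sH_1}\Phi\,ds.\tag{2.6}$$

**Lemma 2.3.** *Let $X,Y\ge0$ be self-adjoint with domain $H^1$, and let $R_1,R_2\ge0$ be bounded. Assume that $X^2\le Y^2+R_1+R_2$, and that either $R_2=0$ or $X\ge\frac12$. If $G(\Psi)\le1$, then*
$$\langle\Psi,(X-Y)\Psi\rangle\le\operatorname{tr}R_1^{1/2}+2\operatorname{tr}R_2 .$$

*Proof.* Put $Y_1=(Y^2+R_1)^{1/2}$ and $Y_2=(Y_1^2+R_2)^{1/2}$. Then $X\le Y_2$ and $Y\le Y_1\le Y_2$.

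The Birman–Koplienko–Solomyak inequality [13, (4)] states that $\operatorname{tr}(Y_1-Y)_+\le\operatorname{tr}(Y_1^2-Y^2)_+^{1/2}$. Here the right-hand side is $\operatorname{tr}R_1^{1/2}$.

If $R_2\ne0$, then $Y_2\ge\frac12$ and $Y_2-Y_1=\int_0^\infty e^{-sY_2}R_2e^{-sY_1}ds$. Therefore $\operatorname{tr}(Y_2-Y_1)\le2\operatorname{tr}R_2$. ∎

*Proof of Theorem 1.2(i).* Write $W_\Psi=\beta S+V$, where $\beta S$ is the term $a=\sigma$. Put $T=\langle\Psi,|p|\Psi\rangle$ and $\kappa_v=g_v^2A^{2/3}$. Since $(H_0+\beta S)^2\ge p^2-|\nabla S|$, we have
$$H_\Psi^2\ge\tfrac14p^2-\big(\tfrac14p^2-\tfrac12|\nabla S|-|V|^2\big)_-.$$
Lemma 2.3, (2.3) and Lemma 2.1 give
$$\langle\Psi,|H_\Psi|\Psi\rangle\ge\tfrac12T-C_0\|\nabla S\|_2^2-C\kappa_v^4T.\tag{2.7}$$
For an admissible state,
$$\mathcal E(\Psi)=\langle\Psi,|H_\Psi|\Psi\rangle-\tfrac12D(n(\Psi))\ge\langle\Psi,|H_\Psi|\Psi\rangle+\frac{\|\nabla S\|_2^2}{2g_\sigma^2}-C\kappa_vT,$$
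where the middle term is absent if $g_\sigma=0$. Apply (2.7) to the fraction $\vartheta=(1+2C_0g_\sigma^2)^{-1}$ of the first term and drop the rest of that term. This yields
$$\mathcal E(\Psi)\ge(\vartheta/2-C\kappa_v^4-C\kappa_v)T\ge\vartheta T/4$$
if $c_1$ is small. ∎

## 3. Proof of Theorem 1.1

The results of Sections 3.1 and 3.2 hold for all values of the parameters. In this section and in the appendix, constants may depend on all the data.

### 3.1. Vanishing and dichotomy

We use the concentration-compactness method [14] in the form of a profile decomposition [10, 19]. A bounded sequence in $\mathcal X$ has a subsequence of the form
$$\Psi^k=\sum_{l\le L}\Psi^l(\cdot-x_l^k)+R_L^k\qquad(L\ge1).$$
Here $|x_l^k-x_{l'}^k|\to\infty$ for $l\ne l'$, $\Psi^k(\cdot+x_l^k)\rightharpoonup\Psi^l$, and $\lim_L\limsup_k\|R_L^k\|_{12/5}=0$. We reserve the superscript $l$ for the profiles, which may be zero.

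**Lemma 3.1.** *Suppose that a bounded minimizing sequence has no subsequence converging up to translations. Then either $I\ge m_bA$, or there are admissible states $(\Psi^l)_{l\ge1}$ such that*
$$0<\|\Psi^1\|_2^2<A,\qquad\sum_lG(\Psi^l)\le1,\qquad\limsup_{L\to\infty}\sum_{l\le L}\mathcal F(\Psi^l)\le I-m_bA.$$

*Proof.* The profiles are admissible by Lemma 2.2. Every bounded translation-invariant quadratic form splits asymptotically along the decomposition. In particular, $\sum_lG(\Psi^l)\le1$. The interaction energy splits by (2.2), so
$$\mathcal F(\Psi^k)=\sum_{l\le L}\mathcal F(\Psi^l)+\langle R_L^k,(H_0-m_b)R_L^k\rangle+o(1),\tag{3.1}$$
where $k\to\infty$ and then $L\to\infty$. Let $\Lambda_0^-=\chi_{(-\infty,0)}(H_0)$. We claim that $\Lambda_0^-R_L^k\to0$ in $H^{1/2}$ in the same sense.

The potentials $W_{\Psi^k}$ are bounded in $L^6\cap L^\infty$. Formula (2.6) with $H_2=H_0$ shows that the sequence $\Lambda_0^-\Psi^k$ is bounded in $H^{3/4}$. Splitting this norm shows that $\limsup_k\|\Lambda_0^-R_L^k\|_{H^{3/4}}$ is bounded independently of $L$. It is therefore enough to prove that $f(H_0)R_L^k\to0$ in $L^2$ for every $f\in C_c((-\infty,0))$.

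We have $f(H_{\Psi^k})\Psi^k=0$. Lemma 2.2 then gives $f(H_{\Psi^k})R_L^k\to0$ as $k\to\infty$. For nonreal $z$, the kernel of $(H_0-z)^{-1}$ is integrable, so
$$\big\|\big((H_{\Psi^k}-z)^{-1}-(H_0-z)^{-1}\big)R_L^k\big\|_2\le C_z\|W_{\Psi^k}\|_{12}\|R_L^k\|_{12/5}.$$
Since $f$ is a uniform limit of linear combinations of the functions $(x-z)^{-1}$, the claim follows.

By the claim, the second term in (3.1) is asymptotically nonnegative. If all the profiles vanish, we get $I\ge m_bA$. Otherwise we may assume that $\Psi^1\ne0$.

It remains to exclude $\|\Psi^1\|_2^2=A$. In that case $G(\Psi^1)=1$ and $R_1^k\to0$ in $L^2$. Then (3.1) becomes
$$I=\mathcal E(\Psi^1)+\lim_k\langle R_1^k,|H_0|R_1^k\rangle.$$
As $\mathcal E(\Psi^1)\ge I$, we get $R_1^k\to0$ in $\mathcal X$, contrary to the hypothesis. ∎

### 3.2. Gluing stable states

Let $B_\varepsilon$ be the closed ball of radius $\varepsilon$ in $\mathcal Y$. We call an admissible state $\Psi$ *stable* if there are $\varepsilon>0$ and a continuous map $B_\varepsilon\ni r\mapsto\Psi(r)\in\mathcal X$, with relatively compact image, such that
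$$\Psi(0)=\Psi,\qquad\chi_{(-\infty,\varepsilon)}\big(H[n(\Psi(r))+r]\big)\,\Psi(r)=0 .$$

**Lemma 3.2.** *Assume that $0\notin\sigma(H[\nu_0])$, and put $\Pi_\nu=\chi_{(0,\infty)}(H[\nu])$. Suppose that the map $(\nu,\Phi)\mapsto\nu-n(\Pi_\nu\Phi)$ vanishes at $(\nu_0,\Phi_0)$ and has a surjective differential there. Then $\Pi_{\nu_0}\Phi_0$ is stable.*

*Proof.* The partial differential in $\nu$ is the identity minus a compact operator. So the differential remains surjective when $\Phi$ is restricted to a suitable finite-dimensional affine space. The map then has a smooth local right inverse $r\mapsto(\nu(r),\Phi(r))$. Set $\Psi(r)=\Pi_{\nu(r)}\Phi(r)$. On a small ball, this map has a relatively compact image by Lemma 2.2. ∎

**Lemma 3.3.** *Let $\Psi^1,\dots,\Psi^L$ be stable, with $L\ge0$. Let $G$ be a block diagonal matrix with $\sum_lG(\Psi^l)<G$. For all $\delta,R>0$ there is an admissible state $\Psi$ such that*
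$$G(\Psi)=G,\qquad\mathcal F(\Psi)\le\sum_l\mathcal F(\Psi^l)+\delta,\qquad\sup_y\int_{B(y,R)}|\Psi|^2\le\max_l\|\Psi^l\|_2^2+\delta.$$

*Proof.* Choose a common $\varepsilon<m_b$, so small that $G-\sum_lG(\Psi^l(r_l))\ge\varepsilon$ for all $r_l\in B_\varepsilon$. Let $f$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\varepsilon,\infty)$. Fix a smooth compactly supported state $\Theta$ with $G(\Theta)=1$ and $\beta\Theta=\Theta$. Put $\Theta^k=k^{-3/2}\Theta(\cdot/k)$ and $x_l^k=(lk,0,0)$.

For $r\in B_\varepsilon$ define
$$r_l=r(\cdot+x_l^k),\qquad\Xi^l=\Psi^l(r_l)(\cdot-x_l^k),\qquad\nu=r+\sum_ln(\Xi^l),$$
$$\Phi=\sum_l\Xi^l+\Theta^k\Big(G-\sum_lG(\Xi^l)\Big)^{1/2},\qquad\Phi'=f(H[\nu])\Phi .$$
We claim that $\Phi'-\Phi\to0$ in $\mathcal X$ as $k\to\infty$, uniformly in $r$.

Take any sequence $r=r^k$. After extraction, $r_l$ converges weakly and $\Psi^l(r_l)$ converges strongly. The sources $\nu(\cdot+x_l^k)$ and $r_l+n(\Psi^l(r_l))$ have the same weak limit. Lemma 2.2 and the definition of stability give $f(H[\nu])\Xi^l-\Xi^l\to0$.

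Furthermore, $(H[\nu]-m_b)\Theta^k\to0$ in $L^2$, because $\|\nabla\Theta^k\|_2+\|\Theta^k\|_3\to0$. Since $f=1$ near $m_b$, it follows that $(1-f(H[\nu]))\Theta^k\to0$ in $H^1$. This proves the claim.

By compactness of the images, $G(\Phi)\to G$ uniformly in $r$. For large $k$ we may thus put
$$\Psi=\Phi'\,G(\Phi')^{-1/2}G^{1/2},\qquad\mathcal T_k(r)=n(\Psi)-\sum_ln(\Xi^l).$$
Then $\mathcal T_k\to0$ in $\mathcal Y$, uniformly on $B_\varepsilon$. For fixed $k$, the map $\mathcal T_k$ is continuous and has a relatively compact image, by Lemma 2.2. Schauder's theorem gives a fixed point $r^k$, and $r^k\to0$.

At this fixed point $\nu=n(\Psi)$. Hence $\Psi$ lies in the range of $f(H_\Psi)$ and is admissible. Finally,
$$\Psi=\sum_l\Psi^l(\cdot-x_l^k)+\Theta^k\Big(G-\sum_lG(\Psi^l)\Big)^{1/2}+o(1)\quad\text{in }\mathcal X,$$
which gives the two inequalities for large $k$. ∎

Taking $L=0$ and discarding the orbitals with $\lambda_j=0$, we obtain
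$$I(\lambda)\le m_b\textstyle\sum_j\lambda_j.\tag{3.2}$$
For a block diagonal matrix $0\le G\le1$, let $I(G)$ be the infimum in (1.2) with Gram matrix $G$. By unitary invariance, $I(G)=I(\lambda)$ and $I(1-G)=I(1-\lambda)$, where $\lambda$ lists the eigenvalues of the two blocks.

### 3.3. Stable states are dense for almost all parameters

We use the parameter $\theta=(g_\sigma^2,g_\omega^2,m_b)\in(0,\infty)^3$, the other data being fixed as in Theorem 1.1. The following lemma is proved in the appendix.

**Lemma 3.4.** *Let $O\subset\mathcal X$ be an open set containing a state which is admissible for $\theta_0$. There is an open ball $\mathcal B\subset\mathbb R^3$ such that, for all small $s>0$ and all $\theta\in\theta_0+s\mathcal B$, the set $O$ contains a state which is stable for $\theta$.*

**Corollary 3.5.** *For almost every $\theta$, every finite family of admissible states with $\sum_lG(\Psi^l)\le1$ is a limit of families of stable states with $\sum_lG(\Psi^l)<1$.*

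*Proof.* Let $O$ range over a countable base of $\mathcal X$. Let $E_O$ be the set of $\theta$ for which $O$ contains an admissible state but no stable state. By Lemma 3.4, $E_O$ has no point of outer density one, so it is a null set. Outside the union of these sets, stable states are dense among admissible states.

Now let $O$ range over countable bases of the spaces $\mathcal X^L$. Let $E'_O$ be the set of $\theta$ for which $O$ contains an admissible family with $\sum_lG(\Psi^l)\le1$, but none with $\sum_lG(\Psi^l)<1$. Admissibility is a closed condition on $(\theta,\Psi)$. So $E'_O$ is a difference of analytic sets, and is measurable.

If $\Psi$ is admissible for $(g_\sigma^2,g_\omega^2,m_b)$, then $s^{-1/2}\Psi$ is admissible for $(sg_\sigma^2,sg_\omega^2,m_b)$. On each such ray, every point of $E'_O$ is therefore followed by an open interval which misses $E'_O$. Thus $E'_O$ meets each ray in a countable set, and it is null by Fubini's theorem. The corollary holds outside all the sets $E_O$ and $E'_O$. ∎

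### 3.4. The subadditivity condition

Fix $\theta$ as in Corollary 3.5.

Assume (b), and suppose that (a) fails. We apply Lemma 3.1. If $I\ge m_bA$, then (3.2) with $\lambda_j=\frac12$ contradicts (1.4).

In the other case, let $\delta>0$. Corollary 3.5 gives stable states $\Phi^1,\dots,\Phi^L$, with $\Phi^1$ as close to $\Psi^1$ as we wish, such that
$$\Delta:=1-\sum_lG(\Phi^l)>0,\qquad\sum_l\mathcal F(\Phi^l)\le I-m_bA+\delta.$$
Put $G=G(\Phi^1)+\Delta/2$. Apply Lemma 3.3 to $\Phi^1$ with the matrix $G$, and to the other states with the matrix $1-G$. We get
$$I(G)+I(1-G)\le I+\delta.$$
Moreover,
$$\|\Phi^1\|_2^2\le\operatorname{tr}G\le\tfrac12\big(A+\|\Phi^1\|_2^2\big),$$
so $\operatorname{tr}G$ stays away from $0$ and $A$ as $\delta\to0$. This contradicts (1.4).

Conversely, assume (a). Then minimizing sequences are bounded and $I$ is finite. Suppose that (1.4) fails for some $\delta$. For each $k$ there are two admissible states whose Gram matrices add up to $1$, whose squared $L^2$ norms are at most $A-\delta$, and whose energies add up to at most $I+1/k$. Corollary 3.5 and Lemma 3.3 turn them into an admissible state $\Psi^k$ with
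$$G(\Psi^k)=1,\qquad\mathcal E(\Psi^k)\le I+\frac2k,\qquad\sup_y\int_{B(y,k)}|\Psi^k|^2\le A-\frac\delta2.$$
This minimizing sequence contradicts (a).

Finally, under (a), the limit of a convergent minimizing sequence is a minimizer by Lemma 2.2. ∎

## 4. Solutions of the relativistic mean-field equations

We now prove Theorem 1.3. By scaling we take $m_b=1$. All constants in this section are universal, and $\kappa=g^2A^{2/3}$ is assumed small enough.

If $G(\Phi)\le1$ and $\|H_0\Phi\|_2\le8\sqrt A$, Lemma 2.1 gives
$$\|\Phi\|_3\le CA^{1/3},\qquad\|W_\Phi\|_\infty\le C\kappa\le\tfrac12.\tag{4.1}$$
For such a state, we measure the failure of the constraint by
$$d(\Phi)=\big\||H_\Phi|^{1/2}\Lambda_\Phi^-\Phi\big\|_2.$$
Suppose also that $\Phi$ lies in the positive subspace of $H_1=H_0+W_1$, with $\|W_1\|_\infty\le\frac12$. Then (2.6) yields
$$d(\Phi)\le C\sup_{s\ge0}\big\|(W_1-W_\Phi)e^{-sH_1}\Phi\big\|_2.\tag{4.2}$$

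**Lemma 4.1.** *If $G(\Phi)\le1$ and $\|H_0\Phi\|_2\le4\sqrt A$, there is a stable state $\Psi$ with $G(\Psi)\le G(\Phi)$ and $\mathcal F(\Psi)\le\mathcal F(\Phi)+6d(\Phi)^2$.*

*Proof.* As in [17], put $\Phi_0=\Phi$ and $\Phi_{j+1}=(1-\Lambda_{\Phi_j}^-)\Phi_j$. The Gram matrices decrease along this sequence. Write $d_j=d(\Phi_j)$ and $h_j=\|H_{\Phi_j}\Phi_j\|_2$. Then $h_0\le\frac92\sqrt A$ and $d_0^2\le5A$.

Suppose that $\Phi_j$ satisfies (4.1) and that $h_j\le5\sqrt A$. The states $e^{-sH_{\Phi_j}}\Phi_{j+1}$, $s\ge0$, then satisfy $\|H_0\,\cdot\|_2\le6\sqrt A$, and hence (4.1). Since $\|\Phi_{j+1}-\Phi_j\|_2^2\le2d_j^2$, we get
$$\|n(\Phi_{j+1})-n(\Phi_j)\|_{6/5}\le CA^{1/3}d_j.$$
By (2.2) and Hölder's inequality,
$$\big\|(W_{\Phi_{j+1}}-W_{\Phi_j})e^{-sH_{\Phi_j}}\Phi_{j+1}\big\|_2\le C\kappa d_j.$$
Consequently $d_{j+1}\le C\kappa d_j\le d_j/2$ by (4.2), and $h_{j+1}\le h_j+C\kappa d_j$. This closes the induction.

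The sequence is bounded in $H^1$ and Cauchy in $L^2$, so it converges in $\mathcal X$ to a state $\Psi$. This state is admissible by Lemma 2.2. By (2.1),
$$\mathcal F(\Phi_{j+1})-\mathcal F(\Phi_j)\le3d_j^2+C\kappa d_j^2\le4d_j^2,$$
and summing gives the energy bound.

Finally, (2.5) and (4.1) give $\|\Pi'[B]\Psi\|_2\le CA^{1/3}\|B\|_6$. So the differential of $\nu\mapsto n(\Pi_\nu\Psi)$ at $n(\Psi)$ has norm at most $C\kappa<1$, and Lemma 3.2 applies. ∎

Our hypothesis does not make $W_\Psi$ small relative to $H_0$, since many nucleons may concentrate at one point. The next lemma shows that such concentration costs energy.

**Lemma 4.2.** *Let $\Psi$ be admissible with $G(\Psi)\le1$. There are a state $\Phi$ and a number $t\ge\frac12\|\Psi-\Phi\|_2^2$ such that*
$$G(\Phi)\le G(\Psi),\qquad\|H_0\Phi\|_2\le3\sqrt A,\qquad\mathcal F(\Phi)+6d(\Phi)^2\le\mathcal F(\Psi)-t/4.$$

*Proof.* Let $W_b=W_\Psi\,1_{\{|W_\Psi|>1/2\}}$, $b=|W_b|$ and $\tilde H=H_\Psi-W_b$. Then $|\tilde H|\ge\frac12$ and $H_0^2\le4\tilde H^2$. Put
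$$P=\chi_{[-2,2]}(\tilde H),\quad Q=1-P,\quad\Phi=\chi_{(0,2]}(\tilde H)\Psi,\quad\Xi=\Psi-\Phi,\quad t=\langle\Xi,|\tilde H|\Xi\rangle.$$
Write $t=t_++t_-$ according to the sign of $\tilde H$. The first two properties of $\Phi$ and the lower bound on $t$ are clear.

*Step 1: the large part of the potential.* The operators $P$ and $\tilde HP$ map $L^2$ boundedly into $H^1\subset L^6$. Hence so does $H_0P$ into $L^6$. As $H_0^{-1}$ maps $L^6$ into $L^\infty$, the operator $P$ is bounded from $L^2$ to $L^\infty$. It follows that $\operatorname{tr}(PuP)\le C\int u$ for $u\ge0$, and that $|e^{-s\tilde H}\Phi|^2\le C$ for $s\ge0$.

We have $|W_\Psi|\le2g^2w_\Phi+2g^2w_\Xi\le\frac14+2g^2w_\Xi$. Therefore $b\le4g^2w_\Xi$, and $b\ge\frac12$ wherever $b\neq0$. Lemma 2.1 and (2.3), applied to $\Xi$, give
$$\int b^q\le C\kappa^4t\quad(1\le q\le4),\qquad\int b\,(|\Psi|^2+|\Phi|^2)\le C\int b+C\|b\|_4\|\Xi\|_{8/3}^2\le C\kappa t.\tag{4.3}$$
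They also give
$$\|n(\Psi)-n(\Phi)\|_{6/5}\le C\|\Phi\|_3\|\Xi\|_2+C\|\Xi\|_{12/5}^2\le CA^{1/3}\sqrt t.\tag{4.4}$$

*Step 2: $t_-\le t/20$.* Let $\delta=1/40$. Expand $(\tilde H+W_b)^2$ and apply the Cauchy–Schwarz inequality separately to $\tilde HP$ and $\tilde HQ$. This gives
$$H_\Psi^2\ge\tilde H^2-\delta\tilde H^2Q-P\tilde Hb\tilde HP-b-\delta^{-1}b^2.$$
Using $b\le2b^2$ and $b^2\le2Pb^2P+2Qb^2Q$, we obtain $X^2\le H_\Psi^2+R_1+R_2$, with
$$X=|\tilde H|(1-2\delta Q),\qquad R_1=Q\big(\tfrac\delta4p^2-Cb^2\big)_-Q,\qquad R_2=P\tilde Hb\tilde HP+CPb^2P.$$
By (2.3) and (4.3), $\operatorname{tr}R_1^{1/2}+\operatorname{tr}R_2\le C\kappa^4t$. Lemma 2.3 and the admissibility of $\Psi$ now yield
$$\langle\Psi,|\tilde H|\Psi\rangle-2\delta t-C\kappa^4t\le\langle\Psi,|H_\Psi|\Psi\rangle=\langle\Psi,H_\Psi\Psi\rangle\le\langle\Psi,\tilde H\Psi\rangle+C\kappa t.$$
Since $\langle\Psi,(|\tilde H|-\tilde H)\Psi\rangle=2t_-$, we get $t_-\le(\delta+C\kappa)t\le t/20$.

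*Step 3: conclusion.* By (2.1), (4.3) and (4.4),
$$\mathcal F(\Psi)-\mathcal F(\Phi)\ge\langle\Xi,(\tilde H-1)\Xi\rangle-C\kappa t\ge\tfrac12t_+-3t_--C\kappa t\ge\tfrac3{10}t.$$
Formula (4.2) with $H_1=\tilde H$ gives
$$d(\Phi)\le CA^{1/3}\|W_\Psi-W_\Phi\|_6+C\|b\|_2\le C\kappa\sqrt t.$$
The lemma follows. ∎

*Proof of Theorem 1.3.* Let $\Phi^1,\dots,\Phi^L$ satisfy $\|H_0\Phi^l\|_2\le4\sqrt A$ and $\sum_lG(\Phi^l)\le G\le1$. We claim that
$$I(G)-\operatorname{tr}G\le\sum_l\big(\mathcal F(\Phi^l)+6d(\Phi^l)^2\big).\tag{4.5}$$
Diagonalize $G$ and discard the orbitals belonging to its kernel, which vanish in every $\Phi^l$. For $s<1$, apply Lemma 4.1 to each $s\Phi^l$, and then apply Lemma 3.3. Letting $s\to1$ gives (4.5), since $\Phi\mapsto\Lambda_\Phi^-\Phi$ is smooth wherever $0\notin\sigma(H_\Phi)$.

Together with Lemma 4.2, this construction shows that *the conclusion of Lemma 3.3 holds for every finite admissible family with $\sum_lG(\Psi^l)\le G\le1$.*

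(i) Minimizing sequences are bounded by Theorem 1.2(i). Suppose that one of them is not relatively compact up to translations, and apply Lemma 3.1. If $I\ge A$, then (3.2) contradicts (1.3). Otherwise put $G=G(\Psi^1)$. Then $I(G)\le\mathcal E(\Psi^1)$, and for every $L$,
$$I(1-G)-\operatorname{tr}(1-G)\le\sum_{2\le l\le L}\mathcal F(\Psi^l).$$
Hence $I(G)+I(1-G)\le I$, and (1.3) fails.

Conversely, suppose that (1.3) fails at $\lambda$. Glue almost minimizing states for $I(\lambda)$ and $I(1-\lambda)$. As in Section 3.4, this gives a minimizing sequence which is not relatively compact up to translations.

(ii) Let $\Psi$ be a minimizer. Lemma 4.2 and (4.5) force $t=0$. So $\|H_0\Psi\|_2\le3\sqrt A$, and $\|W_\Psi\|_\infty\le\frac12$.

By (4.5), $\Psi$ is a local minimizer of $\mathcal F+6d^2$ on $\{G(\Phi)\le1\}$, for the $H^1$ topology. Moreover, $d(\Phi)^2=O(\|\Phi-\Psi\|_{\mathcal X}^2)$. The first-order conditions give $H_\Psi\Psi=\Psi\mathsf E$, for a Hermitian block diagonal matrix $\mathsf E\le1$. Diagonalizing $\mathsf E$ gives (1.1). The bound $\varepsilon_j\ge\frac12$ follows from admissibility and $|H_\Psi|\ge\frac12$. ∎

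## 5. Collapse for large vector coupling

We prove Theorem 1.2(ii). The state $\ell^{-3/2}\Psi(\cdot/\ell)$ is admissible for given masses if and only if $\Psi$ is admissible for the masses multiplied by $\ell$. The two energies differ by the factor $\ell^{-1}$.

Put $\mu=g_\omega^2A$ and $K=g_\omega^2A^{2/3}$. It suffices to find universal constants $\varepsilon,c>0$ with the following property. If $K$ is large and all masses are at most $\varepsilon$, there is an admissible state with Gram matrix $1$ and energy at most $-c\mu A$. Letting $\ell\to0$ then proves the theorem. Constants below are universal.

*Step 1: trial orbitals.* Let $\mathcal Q$ be the unit cube centred at $0$. For $x\in\mathcal Q$, Jensen's inequality gives
$$\int_{\mathcal Q}|x-y|^{-1}dy\ge(|x|^2+\tfrac14)^{-1/2}\ge1.$$
By Riesz's rearrangement inequality, the mean of this function over $\mathcal Q$ is at most $\frac65(4\pi/3)^{1/3}<2$.

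Smoothing $1_{\mathcal Q}$, we find a real $\chi\in C_c^\infty$ with $\sum_{l\in\mathbb Z^3}\chi^2(\cdot+l)=1$, and constants $c_*,\eta>0$, such that $v=Y_c\star\chi^2$ satisfies
$$\tfrac12\int v\chi^2+\eta\le c_*\le\min_{\operatorname{supp}\chi}v-\eta .$$
Choose distinct $l_j\in\mathbb Z^3$ with $|l_j|\le CA^{1/3}$, and a unit spinor $u$ with $\alpha_3u=-u$. Let $\Phi$ have the orbitals $\chi e^{2\pi il_j\cdot x}u$, placed in the appropriate summands. Then $G(\Phi)=1$ and $n_\sigma(\Phi)=0$.

For zero masses we would have $W_\Phi=\hat\mu v$, where
$$\hat\mu=g_\omega^2A+g_\rho^2(Z-N)\tau_0+\tfrac12e^2Z(1+\tau_0),\qquad\tfrac34\mu\le\hat\mu\le\tfrac94\mu.$$

*Step 2: a fixed point.* Consider the closed, bounded, convex set
$$\mathcal K=\{\nu\in\mathcal Y:\ \|\nu-n(\Phi)\|_1+\|\nu-n(\Phi)\|_{8/5}\le\varepsilon A\}.$$
We have $|Y_a-Y_c|\le m_a$ and $|\nabla Y_a|\le C|x|^{-2}$. Hence, for $\nu\in\mathcal K$,
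$$\|W[\nu]-\hat\mu v\|_\infty\le C\varepsilon\mu,\qquad\|\nabla W[\nu]\|_{24/7}\le C\mu.$$
Conjugation by $e^{ic_*\hat\mu x_3}$ does not change the densities. It transforms $H[\nu]/\mu$ into
$$\mathsf H=\mathsf M(x)+H_0/\mu,\qquad\mathsf M=(c_*\hat\mu\alpha_3+W[\nu])/\mu.$$
For small $\varepsilon$ we have $\eta/2\le\mathsf M\le C$ on $\operatorname{supp}\chi$. Fix $f\in C_c^\infty((0,\infty))$ equal to $1$ on this interval.

Let $\phi$ be a unit vector in the span of $\Phi$. Then $\|\nabla\phi\|_2\le CA^{1/3}$ and $f(\mathsf M)\phi=\phi$. For all $\psi\in H^1$,
$$\|(\nabla\mathsf M)\psi\|_2\le C\|\psi\|_2^{1/8}\|\nabla\psi\|_2^{7/8}.$$
It follows that $\|\nabla e^{it\mathsf M}\phi\|_2\le C(1+|t|)A^{1/3}$. Duhamel's formula gives
$$\|e^{it\mathsf H}\phi-e^{it\mathsf M}\phi\|_2\le C(1+|t|)^2/K.$$
Commuting $\nabla$ with $\mathsf H$, we see that $y(t)=\|\nabla e^{it\mathsf H}\phi\|_2$ satisfies $y(t)\le Cy(0)+C\big|\int_0^ty^{7/8}\big|$. Hence $y(t)\le C(A^{1/3}+t^8)$. Integrating against the Fourier transform of $f$, we obtain
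$$\|f(\mathsf H)\phi-\phi\|_2\le C/K,\qquad\|\nabla f(\mathsf H)\phi\|_2\le CA^{1/3}.$$

For large $K$, the state $\Psi_\nu=f(\mathsf H)\Phi\,G(f(\mathsf H)\Phi)^{-1/2}$ is thus well defined, and
$$\|\Psi_\nu-\Phi\|_2\le C\sqrt A/K,\qquad\|\nabla\Psi_\nu\|_2^2\le CA^{5/3}.$$
The difference $n(\Psi_\nu)-n(\Phi)$ is at most $CA/K$ in $L^1$. By (2.3), it is at most $CA$ in $L^{5/3}$. By interpolation, it is at most $CAK^{-1/16}$ in $L^{8/5}$.

For large $K$, the map $\nu\mapsto n(\Psi_\nu)$ therefore sends $\mathcal K$ into itself. It is continuous and compact by Lemma 2.2, so it has a fixed point $\nu$. The state $e^{ic_*\hat\mu x_3}\Psi_\nu$ is then admissible.

*Step 3: the energy.* The energy of this state is
$$\big\langle\Psi_\nu,(H_0+c_*\hat\mu\alpha_3+\tfrac12W[\nu])\Psi_\nu\big\rangle\le\big\langle\Phi,\hat\mu(\tfrac12v-c_*)\Phi\big\rangle+CA^{4/3}+C(\varepsilon+K^{-1})\mu A.$$
The first term on the right is at most $-\frac34\eta\mu A$, and $A^{4/3}=\mu A/K$. Choosing $\varepsilon$ small and then $K$ large concludes the proof. ∎

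## Appendix A. Proof of Lemma 3.4

We begin with two auxiliary facts. The first is the infinite-index case of a lemma of Agrachev and Sarychev [1, Chapter 20].

**Lemma A.1.** *Let $q$ be a quadratic map from a real vector space to $\mathbb R^d$. Assume that, for every linear form $\xi\ne0$, the function $\xi q$ takes a negative value on every subspace of finite codimension. Then $q$ maps every such subspace onto $\mathbb R^d$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Call $y,y'$ *orthogonal* if $q(y,y')=0$, where $q(\cdot,\cdot)$ is the polar form. The map $q$ is additive on orthogonal vectors, and the orthogonal of a finite set has finite codimension. Hence $\mathcal C=\bigcap_{X'}\overline{q(X')}$ is a closed convex cone, where $X'$ runs over the subspaces of finite codimension.

By compactness of the unit sphere, every half-space $\{\xi\le0\}$ contains a nonzero point of $\mathcal C$. So $\mathcal C$ contains a line. The induction hypothesis, applied modulo this line, and additivity give $\mathcal C=\mathbb R^d$.

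In any $X'$ we can now choose orthogonal vectors $y_0,\dots,y_d$ whose images generate $\mathbb R^d$ as a convex cone. We conclude with $q(\sum_i\sqrt{t_i}\,y_i)=\sum_it_iq(y_i)$. ∎

The second is an antilocality property, in the spirit of [16].

**Lemma A.2.** *Let $H=H_0+W$, with $W$ bounded. If $\chi_{(-\infty,0)}(H)\psi=0$ and $\psi$ vanishes on a ball, then $\psi=0$.*

*Proof.* By finite speed of propagation, $e^{-itH}\psi$ vanishes on a smaller ball $B$ for small real $t$. This function of $t$ extends holomorphically to the lower half-plane, continuously up to the real axis. So $\phi(s,\cdot)=e^{-sH}\psi$ vanishes on $B$ for all $s>0$.

On $(0,\infty)\times\mathbb R^3$, the function $\phi$ solves $\beta(\partial_s+H)\phi=0$. This is a four-dimensional Euclidean Dirac equation with a bounded potential. An $H^1_{\rm loc}$ solution of such an equation on a connected open set is zero as soon as it vanishes on a nonempty open subset [9]. Hence $\phi=0$, and $\psi=0$. ∎

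Let now $\Psi\in O$ be admissible for $\theta_0$, and put $H=H_\Psi$. The state $0$ is always stable, so we assume $\Psi\ne0$. If the proton part or the neutron part of $\Psi$ vanishes, we keep it equal to zero and restrict all operators to the other summand.

*Step 1: the equations.* Choose $\varepsilon>0$ such that $\sigma(H)\cap[-\varepsilon,\varepsilon]\subset\{0\}$. Let $\phi_1,\dots,\phi_d$ be an orthonormal basis of $\ker H$, possibly empty. For $(\nu,\theta)$ near $(n(\Psi),\theta_0)$, let $\Pi_{\nu,\theta}$ and $P_{\nu,\theta}$ be the spectral projectors of $H[\nu]$ on $(-\varepsilon,\infty)$ and $(-\varepsilon,\varepsilon)$. Put
$$\mathsf h(\nu,\theta)=\big(\langle\phi_i,H[\nu]P_{\nu,\theta}\phi_j\rangle\big)_{i,j}.$$
If $\mathsf h>0$, then $H[\nu]$ has no spectrum in $[-\varepsilon,0]$.

We introduce a bounded operator $E:\ell^2\to\mathbb C^d$ as a slack variable. With $x=(\nu,\Phi,E)$, consider the smooth map
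$$F(x,\theta)=\big(\nu-n(\Pi_{\nu,\theta}\Phi),\ EE^*-\mathsf h(\nu,\theta)\big),$$
whose values are pairs formed by an element of $\mathcal Y$ and a Hermitian matrix. It vanishes at $(x_0,\theta_0)$, where $x_0=(n(\Psi),\Psi,0)$. Unless stated otherwise, derivatives are taken at this point, and $\Pi=\chi_{[0,\infty)}(H)$.

For a tangent vector $(\dot\nu,h,\dot E)$, put $B=W[\dot\nu]$. The first component of $F_x(\dot\nu,h,\dot E)$ is
$$(1-T)\dot\nu-2n(\Psi,\Pi h),\qquad T\dot\nu=2n(\Psi,\Pi'[B]\Psi),$$
and $T$ is compact. So $F_x$ has a closed range of finite codimension. Let $q$ be the quadratic term in the Taylor expansion of $F(\cdot,\theta_0)$, restricted to $\ker F_x$.

*Step 2: the multipliers.* Let $\xi=(u,\zeta)$ annihilate the range of $F_x$, with $u\in L^6(\mathbb R^3,\mathbb R^4)$ and $\zeta$ Hermitian. Put
$$U=\sum_au_a\Gamma_a=u_\sigma\beta+U_v,\qquad\ell(B)=2\operatorname{Re}\langle U\Psi,\Pi'[B]\Psi\rangle+\sum_{i,j}\zeta_{ji}\langle\phi_i,B\phi_j\rangle.$$
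We have $U\Psi\in L^2$. Formulas (2.4) and (2.5), with $s'=0$ and $s'=2/3$, show that
$$\ell(b\Gamma_a)=\int b\varrho_a\quad(b\in L^6+L^\infty),\qquad\text{with }\varrho_a\in L^1\cap L^{9/5}.$$
The equations $\xi F_\nu=0$ and $\xi F_\Phi\Psi=0$ read
$$u_a=s_ag_a^2\,Y_a\star\varrho_a,\qquad\langle\Psi,U\Psi\rangle=0.\tag{A.1}$$
In particular, $U$ is bounded and continuous, and $\nabla U\in L^3$. So multiplication by $U$ is bounded on $H^{1/2}$.

We also have $\xi F_{m_b}=-\int\varrho_\sigma$ and $\xi F_{g_\sigma^2}=\int\varrho_\sigma\,(Y_\sigma\star n_\sigma(\Psi))$. Therefore
$$\xi F_\theta=0\quad\Longrightarrow\quad\int u_\sigma=0\ \text{ and }\ \int u_\sigma\,n_\sigma(\Psi)=0.\tag{A.2}$$
Finally, since $\Pi$ and $U$ are bounded on $H^{1/2}$ and $\|\Pi'[B]\|_{H^{1/2}\to H^{1/2}}\le C\|B\|_6$,
$$\xi q(\dot\nu,h,\dot E)=\operatorname{tr}(\zeta\dot E\dot E^*)-\langle\Pi h,U\Pi h\rangle+O\big(\|B\|_6^2+\|B\|_6\|h\|_{H^{-1/2}}\big).\tag{A.3}$$

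*Step 3: sign conditions.* Assume that $\xi q\ge0$ on a subspace $X'$ of finite codimension in $\ker F_x$. Write $W_\Psi=\beta S+V$ and $M=m_b+S$. We claim that
$$\zeta\ge0,\qquad U_v\le0,\qquad\text{and, if }U_v=0,\quad|\nabla u_\sigma|\le-2Mu_\sigma\ \text{a.e.}\tag{A.4}$$
The vectors $(0,0,\dot E)$ belong to $\ker F_x$, and $\ell^2$ is infinite-dimensional. This gives $\zeta\ge0$.

For the other assertions, choose a bounded operator $\mathsf S$ such that $(1-T)\mathsf S-1$ has finite rank. To each $h\in\mathcal X$ associate
$$\dot\nu(h)=2(1+\mathsf ST)\,n(\Psi,\Pi h).$$
Then $F_x(\dot\nu(h),h,0)$ stays in a fixed finite-dimensional space. Hence the condition $(\dot\nu(h),h,0)\in X'$ amounts to a fixed number $N_0$ of real linear conditions on $h$. Moreover,
$$\|B\|_6\le C\|W[n(\Psi,\Pi h)]\|_6.\tag{A.5}$$

Let $\mathbf k\perp\mathbf d$ be unit vectors. The Hermitian involutions $\boldsymbol\alpha\cdot\mathbf k$ and $-i\beta\boldsymbol\alpha\cdot\mathbf d$ commute. They and their product are traceless, so they have a common unit eigenvector $v$ with eigenvalue $1$. It satisfies $v^*\beta v=0$ and $v^*(-i\beta\boldsymbol\alpha)v=\mathbf d$.

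Let $h$ have a single nonzero orbital, equal to $e^{iK\mathbf k\cdot x}\varphi v$, with $\varphi\in C_c^\infty$ real. All the following estimates, as $K\to\infty$, are uniform for $\varphi$ in a bounded subset of a finite-dimensional space. We have
$$(1-\Pi)h=K^{-1}f(H/K)\,e^{iK\mathbf k\cdot x}H(\varphi v),\qquad f(t)=\frac{1_{\{t<0\}}}{t-1}.$$
After conjugation by $e^{iK\mathbf k\cdot x}$, the operator $H/K$ converges to $\boldsymbol\alpha\cdot\mathbf k$ in the strong resolvent sense. The function $f$ is bounded, and continuous near $\pm1$. Hence, in $L^2$,
$$\Pi h=e^{iK\mathbf k\cdot x}\Big(\varphi v+\frac1{4K}(1-\boldsymbol\alpha\cdot\mathbf k)H(\varphi v)+o(K^{-1})\Big).\tag{A.6}$$

For $b\in H^s$ we have $\|e^{iK\mathbf k\cdot x}b\|_{H^{-s}}\le CK^{-s}\|b\|_{H^s}$. Thus $\|h\|_{H^{-1/2}}=O(K^{-1/2})$.

The components of $n(\Psi,h)$ have the form $\operatorname{Re}(e^{iK\mathbf k\cdot x}b)$, with $b\in H^{1/2}$ of fixed compact support. For such functions the $\dot H^{-1}$ and $H^{-1}$ norms are equivalent. Approximating $b$ by smooth functions gives $\|n(\Psi,h)\|_{\dot H^{-1}}=o(K^{-1/2})$. Also, $\|n(\Psi,(1-\Pi)h)\|_{6/5}=O(K^{-1})$.

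By (A.5) and (2.2), $\|B\|_6=o(K^{-1/2})$. So (A.3) becomes
$$\xi q(\dot\nu(h),h,0)=-\langle\Pi h,U\Pi h\rangle+o(K^{-1}).$$
By (A.6), $\langle\Pi h,U\Pi h\rangle\to\int U_v\varphi^2$, where $U_v$ is taken in the summand containing $h$. If $U_v=0$, then (A.6) and an integration by parts give
$$K\langle\Pi h,U\Pi h\rangle\longrightarrow\int u_\sigma\big(M\varphi^2+\varphi\,\mathbf d\cdot\nabla\varphi\big)=\int\big(Mu_\sigma-\tfrac12\mathbf d\cdot\nabla u_\sigma\big)\varphi^2.$$

Suppose that the weight multiplying $\varphi^2$ in either limit is positive on a set of positive measure. The limiting form is then positive definite on the span of $N_0+1$ test functions with disjoint supports. For each $K$, some normalized $\varphi$ in this span satisfies the $N_0$ conditions. For large $K$ it gives $\xi q<0$ on $X'$, which is a contradiction. Since $\mathbf d$ is arbitrary, (A.4) follows.

*Step 4: two consequences.* We first note that, if $\zeta\ge0$ and $U_v=0$, then $\zeta=0$ and $u_a=0$ for all $a\ne\sigma$. Indeed,
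$$0=\ell(U_v)=\sum_{a\ne\sigma}g_a^2\int\varrho_a\,(Y_a\star\varrho_a).$$
So these $u_a$ vanish, and $\varrho_\omega=0$ because $g_\omega>0$. As $\Pi'[1]=0$, we get $\operatorname{tr}\zeta=\ell(1)=\int\varrho_\omega=0$.

(α) *If $\xi q=0$ on a subspace of finite codimension, then $\xi=0$.*

Apply (A.4) to $\xi$ and to $-\xi$. This gives $U_v=0$ and $\nabla u_\sigma=0$, hence $\xi=0$.

(β) *If $\xi q\ge0$ on a subspace of finite codimension and $\xi F_\theta=0$, then $\xi=0$.*

By (A.1) and (A.2), $\langle\Psi,U_v\Psi\rangle=0$. The function $U_v$ is continuous and nonpositive, so Lemma A.2 gives $U_v=0$. Then $|\nabla u_\sigma|\le C|u_\sigma|$ by (A.4). The functions $\log(u_\sigma^2+\delta)$ are therefore Lipschitz, uniformly in $\delta>0$. So $u_\sigma$ is either identically zero or nowhere zero. Since $\int u_\sigma=0$, it is identically zero, and $\xi=0$.

*Step 5: conclusion.* Let a bar denote classes in the finite-dimensional cokernel of $F_x$. Choose $y_0\in\ker F_x$ such that $\bar q(y_0,\cdot)$ has maximal rank. Choose $y_1,\dots,y_r$ such that the vectors $\bar q(y_0,y_i)$ span its range. Let $X'$ be the $\bar q$-orthogonal of $y_0,\dots,y_r$.

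This range is the whole cokernel. Otherwise some $\xi\ne0$ annihilates it, and (α) provides $y\in X'$ with $\xi q(y)\ne0$. Then $\bar q(y_0+y,\cdot)$ has a larger rank.

By (β), Lemma A.1 applies to $\bar q$ modulo the range of $\bar F_\theta$. We can thus choose $y\in X'$ so that $y_*=y_0+y$ satisfies
$$F_xz_*+q(y_*)+F_\theta\vartheta_*=0$$
for some $z_*$ and $\vartheta_*$. The map $\bar q(y_*,\cdot)$ is still surjective, because $\bar q(y_*,y_i)=\bar q(y_0,y_i)$.

For $y\in\ker F_x$, consider
$$\tilde F(s,y,z,\vartheta)=s^{-2}F(x_0+sy+s^2z,\ \theta_0+s^2\vartheta).$$
This map extends smoothly to $s=0$, where it equals $F_xz+q(y)+F_\theta\vartheta$. It vanishes at $(0,y_*,z_*,\vartheta_*)$, and its differential in $(y,z)$ is surjective there.

We apply the implicit function theorem for surjective differentials. There is a ball $\mathcal B$ around $\vartheta_*$ with the following property. For all small $s>0$ and all $\theta\in\theta_0+s^2\mathcal B$, the map $F(\cdot,\theta)$ has a zero at distance $O(s)$ from $x_0$, at which its differential is surjective.

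Keep $\theta$ fixed. Near this zero we can solve $F(x,\theta)=(0,-\delta\,\mathrm{Id})$ for small $\delta>0$, and the differential remains surjective. At the new point, $\mathsf h=EE^*+\delta>0$. Thus $0\notin\sigma(H[\nu])$, and $\Pi_{\nu,\theta}$ is the positive projector for all nearby $\nu$. By Lemma 3.2, the state $\Pi_{\nu,\theta}\Phi$ is stable. It belongs to $O$ when $s$ and $\delta$ are small. This proves Lemma 3.4. ∎

## References

[1] A. A. Agrachev, Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint*, Springer, 2004.

[2] A. A. Agrachev, A. V. Sarychev, Abnormal sub-Riemannian geodesics: Morse index and rigidity, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 13 (1996), 635–690.

[3] A. V. Arutyunov, Second-order conditions in extremal problems. The abnormal points, *Trans. Amer. Math. Soc.* 350 (1998), 4341–4365.

[4] V. Coti Zelati, M. Nolasco, Normalized solutions for the Klein Gordon–Dirac system, arXiv:2206.03748.

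[5] I. Daubechies, An uncertainty principle for fermions with generalized kinetic energy, *Comm. Math. Phys.* 90 (1983), 511–520.

[6] M. J. Esteban, S. Rota Nodari, Ground states for a stationary mean-field model for a nucleon, *Ann. Henri Poincaré* 14 (2013), 1287–1303.

[7] M. J. Esteban, É. Séré, Nonrelativistic limit of the Dirac–Fock equations, *Ann. Henri Poincaré* 2 (2001), 941–961.

[8] D. Gontier, H. Van Den Bosch, The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials, arXiv:2610.36240.

[9] D. Jerison, Carleman inequalities for the Dirac and Laplace operators and unique continuation, *Adv. Math.* 62 (1986), 118–134.

[10] E. Lenzmann, M. Lewin, On singularity formation for the $L^2$-critical Boson star equation, *Nonlinearity* 24 (2011), 3515–3540.

[11] L. Le Treust, A variational study of some hadron bag models, arXiv:1207.1017.

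[12] E. H. Lieb, R. Seiringer, *The Stability of Matter in Quantum Mechanics*, Cambridge University Press, 2010.

[13] E. H. Lieb, H. Siedentop, J. P. Solovej, Stability and instability of relativistic electrons in classical electromagnetic fields, *J. Stat. Phys.* 89 (1997), 37–59.

[14] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984), 109–145.

[15] S. Rota Nodari, The relativistic mean-field equations of the atomic nucleus, *Rev. Math. Phys.* 24 (2012), 1250008; arXiv:1101.1399.

[16] I. E. Segal, R. W. Goodman, Anti-locality of certain Lorentz-invariant operators, *J. Math. Mech.* 14 (1965), 629–638.

[17] É. Séré, A new definition of the Dirac–Fock ground state, arXiv:2211.10196.

[18] M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, *Acta Math.* 160 (1988), 19–64.

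[19] K. Tintarev, K.-H. Fieseler, *Concentration Compactness: Functional-Analytic Grounds and Applications*, Imperial College Press, 2007.
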